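# Almost Global Convergence of the Invariant Extended Kalman Filter for Inertial Navigation

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the invariant extended Kalman filter (IEKF) as an observer of attitude, velocity and position from inertial and landmark measurements. Its known guarantee is local, which has been a main reason for designing other observers. We prove nonlocal guarantees for the filter itself, with its Riccati gains and group update unchanged. With intermittent measurements, isotropic noise, and small gyroscope noise and attitude covariance, it converges exponentially from almost every attitude. The admissible translation errors are of the order of the inverse attitude covariance. With continuous measurements, it converges from almost every point of the whole state space and from every initial covariance, both for small gyroscope noise and for fading-memory tuning at any rate. For a single landmark we obtain an explicit noise threshold. Two counterexamples show where these guarantees end.

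**Keywords:** inertial navigation, invariant extended Kalman filter, almost global convergence, intermittent measurements

## 1 Introduction

We consider the estimation of the attitude, velocity and position of a rigid body from an inertial measurement unit and body-frame measurements of known landmarks. The reference filter for this problem is the IEKF of Barrau and Bonnabel (2017). It is tuned directly from the sensor covariances, it accepts measurements at arbitrary times, and it is locally stable around every trajectory.

Nonlocal guarantees have been obtained by replacing this filter. Wang and Tayebi (2020b) use resets to obtain global exponential stability with continuous measurements. For intermittent measurements, Wang and Tayebi (2020a) separate the attitude estimator from the translation estimator. They prove exponential stability for a small attitude gain, a ball of initial attitudes, and three non-collinear landmarks at each instant. Later designs reach almost global or global stability through auxiliary states or linear embeddings (Wang and Tayebi, 2021; van Goor et al., 2023; Liu and Shen, 2025; Boughellaba et al., 2026).

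These works leave open whether the IEKF needs replacing, that is, whether its convergence is local or has only been proved locally. The nearest nonlocal results we know concern fixed-gain attitude filters (Mahony et al., 2008; Barrau and Bonnabel, 2015) and a planar vehicle with perfect odometry (Barrau and Bonnabel, 2016). In inertial navigation the IEKF is not a cascade. Gravity feeds the attitude error into the position error, the Kalman gain feeds it back, and the Riccati equation may depend on the estimate.

In this paper we prove that the IEKF converges from almost every initial attitude, under conditions on its tuning.

- Theorem 1 treats intermittent measurements and the usual estimate-dependent tuning. It allows aperiodic sampling and schedules that show one landmark at a time.
- Theorem 2 treats continuous measurements, with no restriction on the initial covariance or translation error. Its fading-memory case has no smallness assumption.
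- Theorem 3 gives an explicit range of gyroscope noise for a single landmark.
- Proposition 4 shows that sampling creates spurious equilibria at large position errors. It also shows that the anisotropic noise model of a stereo camera can create a stable heading error of 180°.

The main idea is to factor the covariance by conditioning on the attitude. The regression block of the Riccati matrix then plays the role of the auxiliary states that other observers add by design, such as those of van Goor et al. (2023). What remains is a perturbed gradient flow of the cost of Wahba (1965), as in Mahony et al. (2008). We also use the weighted landmark center of Wang and Tayebi (2020b) and classical two-time-scale and invariant cone arguments. The robustness of almost global convergence was studied by Angeli and Praly (2011); here we need a version that allows non-isolated saddles and perturbations with memory.

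Section 2 describes the model and the filter. Section 3 states the convergence results and Section 4 the counterexamples. The proofs are in the appendices.

## 2 Preliminary Material

### 2.1 Notations

We write $|\cdot|$ for Euclidean and operator norms, $e_1,e_2,e_3$ for the standard basis, and $a^\times b=a\times b$. A vector $m=(m_v,m_p)\in\mathbb R^6$ is a pair of vectors of $\mathbb R^3$, and a $3\times3$ matrix acts on both halves. The $6\times3$ matrix $m^\times$ stacks $m_v^\times$ and $m_p^\times$, and $\Pi m=m_p$. The positive constants $c$ and $C$ may change from line to line.

For $M=\sum_i a_ia_i^\top$ and $R\in SO(3)$, define
$$U_M(R)=\operatorname{tr}(M(I-R)),\qquad \psi_M(R)=\sum_i a_i\times Ra_i,\qquad S_M=\operatorname{tr}(M)I-M .$$
These are linear in $M$. The function $U_M$ is Wahba's cost, $\psi_M$ is its gradient, and $S_M$ is its Hessian at $I$.

### 2.2 Kinematics and Measurements

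With gravity $g\neq0$ parallel to $e_3$, the body obeys
$$\dot R=R\omega^\times,\qquad \dot v=g+Ra,\qquad \dot p=v, \tag{1}$$
where $\omega$ and $a$ are measured continuously. There are finitely many known landmarks $p_i$. At time $t_n$ we receive
$$y_i=R^\top(p_i-p),\qquad i\in\mathcal I_n, \tag{2}$$
and assign to $y_i$ the covariance $r_{i,n}I$. As usual in observer theory, the data are exact and the covariances are tuning parameters.

**Assumption 1.** We have $t_0=0$, and $\Delta_n=t_n-t_{n-1}$ lies in $[T_m,T_M]$ with $T_m>0$. Each $\mathcal I_n$ is nonempty. The $r_{i,n}$ are bounded above and away from zero.

**Assumption 2.** The landmarks in $\bigcup_n\mathcal I_n$ do not all lie on one vertical line.

Assumption 2 is necessary, since otherwise rotations about that line are unobservable.

**Assumption 3.** One of the following holds.

(a) The set $\mathcal I_n$ is constant and $r_{i,n}=r_i/\varpi_n$. The mean $(t_{n+k}-t_n)^{-1}\sum_{l=n+1}^{n+k}\varpi_l$ tends to a limit $\bar\varpi$ as $k\to\infty$, uniformly in $n$.

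(b) The schedule $(\Delta_n,\mathcal I_n,r_{i,n})$ is periodic in $n$.

Case (a) includes fixed covariances with jittered times $t_n=nT+O(1)$. With $\varpi_n=\Delta_n$, it includes every sequence of times allowed by Assumption 1.

### 2.3 The Invariant Extended Kalman Filter

Between measurements, $(\hat R,\hat v,\hat p)$ follows (1), and the $9\times9$ covariance $P\succ0$ follows
$$\dot P=AP+PA^\top+\varepsilon^2G_tG_t^\top+\operatorname{diag}(0,\sigma_a^2I,\sigma_p^2I), \tag{3}$$
$$A=\begin{bmatrix}0&0&0\\ g^\times&0&0\\0&I&0\end{bmatrix},\qquad G_t=\begin{bmatrix}I\\ \kappa\hat v^\times\\ \kappa\hat p^\times\end{bmatrix}.$$
Here $\varepsilon$ is the gyroscope noise level, $\sigma_a>0$ is the accelerometer noise level, and $\sigma_p\ge0$. The choice $\kappa=1$ is the tuning that Barrau and Bonnabel (2017) derive from sensor noise. The choice $\kappa=0$ is constant tuning.

Put $z_i=\hat Ry_i+\hat p-p_i$ and $H_i=[-p_i^\times\ \ 0\ \ I]$. The update at $t_n$ is
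$$(P^+)^{-1}=P^{-1}+\sum_{i\in\mathcal I_n}\frac{H_i^\top H_i}{r_{i,n}},\qquad \begin{bmatrix}\alpha\\u\end{bmatrix}=P^+\sum_{i\in\mathcal I_n}\frac{H_i^\top z_i}{r_{i,n}}, \tag{4}$$
$$\hat R^+=E\hat R,\qquad (\hat v,\hat p)^+=E(\hat v,\hat p)-Vu, \tag{5}$$
where $\alpha\in\mathbb R^3$, $u\in\mathbb R^6$, $E=e^{-\alpha^\times}$ and $V=\int_0^1e^{-t\alpha^\times}dt$. This is the exponential update on $SE_2(3)$.

The invariant errors are $\tilde R=\hat RR^\top$ and $x=(\tilde v,\tilde p)=(\hat v,\hat p)-\tilde R(v,p)$. Between measurements,
$$\dot{\tilde R}=0,\qquad \dot{\tilde v}=(I-\tilde R)g,\qquad \dot{\tilde p}=\tilde v .$$
At a measurement, $z_i=\tilde p-(I-\tilde R)p_i$, $\tilde R^+=E\tilde R$ and $x^+=Ex-Vu$.

Every $P\succ0$ can be written uniquely as
$$P=\begin{bmatrix}\Sigma&\Sigma L^\top\\ L\Sigma&D+L\Sigma L^\top\end{bmatrix},\qquad \Sigma\succ0,\quad D\succ0. \tag{6}$$
Here $\Sigma$ is the attitude covariance, $L$ is the regression of translation on attitude, and $D$ is the covariance of translation given attitude.

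## 3 Convergence of the Filter

### 3.1 Intermittent Measurements

**Theorem 1.** *Consider the filter (3)–(5) with $\kappa\in\{0,1\}$ under Assumptions 1–3. If $\kappa=1$, assume that $v$ and $p$ are bounded. For every $b\ge1$ there are $c_0,c,C>0$ and $\rho\in(0,1)$, independent of $\varepsilon>0$, with the following property. Let $\Omega_\varepsilon$ be the set of initial data $(\tilde R,x,P)$ such that*
$$\Sigma\succeq\frac{\varepsilon}{b}I,\qquad |L|\le b,\qquad \frac1bI\preceq D\preceq bI,\qquad (|\Sigma|+\varepsilon)(1+|x|)\le c_0 .$$

*(i) Every solution from $\Omega_\varepsilon$ satisfies $|x(t_n)|\le C\rho^n|x(0)|+C$.*

*(ii) For almost every point of $\Omega_\varepsilon$,*
$$|I-\tilde R(t)|+|x(t)|=O(e^{-c\varepsilon t})\qquad\text{as }t\to\infty .$$
*If $\kappa=0$, the exceptional errors $(\tilde R,x)$ form a null set for each fixed $P$.*

*Proof.* See Appendix B.

**Remark 1.** The set $\Omega_\varepsilon$ puts no condition on $\tilde R$. The proof shows that a running filter has $\Sigma$ of order $\varepsilon$, with $L$ and $D^{\pm1}$ bounded. It therefore recovers from almost every displacement of its attitude, combined with translation errors up to order $1/\varepsilon$.

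**Remark 2.** In the time scale $\varepsilon t$, the attitude error approximately follows a gradient flow of $U_{M_*}$ for a constant matrix $M_*$. In case (a),
$$M_*=\bar\varpi\sum_i\frac{(p_i-\mu)(p_i-\mu)^\top}{r_i}+\frac{gg^\top}{\sigma_a^2},$$
where $\mu$ is the weighted landmark center. Gravity thus acts as one more direction measurement, however the vehicle accelerates.

### 3.2 Continuous Measurements

Suppose now that a fixed set of landmarks is measured continuously, with noise intensities $r_iI$. The filter adds $-\alpha^\times\hat R$ and $-\alpha^\times(\hat v,\hat p)-u$ to the right-hand sides of (1), where
$$\begin{bmatrix}\alpha\\u\end{bmatrix}=P\sum_i\frac{H_i^\top z_i}{r_i},$$
$$\dot P=AP+PA^\top+\lambda P+\operatorname{diag}(\varepsilon^2I,\sigma_a^2I,\sigma_p^2I)-P\sum_i\frac{H_i^\top H_i}{r_i}P. \tag{7}$$
The term $\lambda P$ is the classical fading-memory choice of process noise.

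**Theorem 2.** *Under Assumption 2 there is $\varepsilon_0>0$ with the following property. Suppose that either*

*(a) $\varepsilon=0$ and $\lambda>0$ is arbitrary, or*

*(b) $\lambda=0$ and $0<\varepsilon<\varepsilon_0$.*

*Then, for every trajectory and every $P(0)\succ0$, the error converges exponentially to $(I,0)$ from almost every point of $SO(3)\times\mathbb R^6$.*

*Proof.* See Appendix C.

With a single landmark the heading is unobservable, but an explicit threshold is available.

**Theorem 3.** *Consider (7) with one landmark at the origin, noise intensity $rI$, and $\lambda=\sigma_p=0$. Suppose that*
$$0<\zeta^2:=\frac{\varepsilon^2|g|^2\sqrt r}{\sigma_a^3}<\frac{225}{32}.$$
*Then, for every $P(0)\succ0$ and almost every initial error, $\tilde Rg\to g$ and $x\to0$.*

*Proof.* See Appendix D.

For example, $\varepsilon=10^{-4}$, $\sigma_a=2\cdot10^{-3}$ and $r=10^{-4}$ in SI units give $\zeta^2\approx1.2$. Hua et al. (2016) give a gain condition of a similar kind for a fixed-gain velocity-aided observer.

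## 4 Counterexamples

**Proposition 4.** *Let the vehicle rest at $R=I$, $p=0$, and observe the four landmarks $\pm e_1,\pm e_2$ at the times $t_n=nT$.*

*(a) Let $\kappa=0$, $r_{i,n}=r$, and let $P$ be the stationary covariance. For all small $\varepsilon$, the filter has a constant error with $\tilde R=I$ and $c/\varepsilon\le|x|\le C/\varepsilon$.*

*(b) Assign to $y_i$ the body-frame covariance $N_i=r(I-p_ip_i^\top)+r_\parallel p_ip_i^\top$, so that the weight $r_{i,n}^{-1}$ in (4) becomes $\hat RN_i^{-1}\hat R^\top$. Suppose that $r_\parallel\ge6r$ and $0<\varepsilon^2T\le r/2$. Then, for $\kappa\in\{0,1\}$ and every $P(0)\succ0$, a nonempty open set of initial errors converges to $\tilde R=\operatorname{diag}(-1,-1,1)$, $x=0$.*

*Proof.* See Appendix E.

Part (a) shows that the order $1/\varepsilon$ in Theorem 1(i) is optimal. It does not decide whether almost-everywhere convergence survives beyond that radius.

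Part (b) shows that the isotropy of the landmark noise cannot be dropped. A depth standard deviation $\sqrt6$ times the lateral one already destroys almost global convergence, for arbitrarily small $\varepsilon$.

## 5 Conclusion

Under the stated tunings, the IEKF has the convergence from almost every attitude for which special observers have been designed. The property comes from the conditional structure of its covariance, and it can fail for anisotropic landmark noise.

The constants $c_0$ and $\varepsilon_0$ have not been computed, and the threshold of Theorem 3 is only shown to be sufficient. We have not treated sensor biases, schedules with no long-run average, or large gyroscope noise with several landmarks.

## Appendix

### A. Perturbed Gradient Flows

Represent rotations by unit quaternions $q\in\mathbb S^3$, with identity $\mathbf 1$. Let $\Xi(q)\theta$ be the quaternion product $(0,\theta)q$. The $4\times3$ matrix $\Xi(q)$ is linear in $q$, and its columns form an orthonormal basis of $q^\perp$. The equation $\dot{\tilde R}=-\alpha^\times\tilde R$ lifts to $\dot q=-\frac12\Xi(q)\alpha$.

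Fix $M$ with $S_M\succ0$ and a matrix $\Gamma_0\succ0$. Put
$$B=\operatorname{diag}(0,2S_M),\qquad \Gamma(q)=\tfrac12\Xi(q)\Gamma_0\Xi(q)^\top .$$
Then $U:=U_M=q^\top Bq$ and $\psi_M=\Xi(q)^\top Bq$. The flow $\alpha=\Gamma_0\psi_M$ is therefore $\dot q=-\Gamma(q)Bq$. For some $\gamma_1>0$,
$$\Gamma(q)q=0,\qquad \xi^\top\Gamma(q)\xi\ge\gamma_1\big(|\xi|^2-(q^\top\xi)^2\big). \tag{A.1}$$
For an eigenvalue $\beta$ of $B$, let $\mathcal N_\beta(\delta)$ be the set of $q\in\mathbb S^3$ within distance $\delta$ of its eigenspace.

**Lemma 5.** *For every small enough $\delta>0$ there is $\nu_0>0$ with the following properties. Consider sequences in $\mathbb S^3$ of the form*
$$q_{j+1}=q_j-h_j\Gamma(q_j)Bq_j+h_jf_j,\qquad |f_j|\le\nu_0, \tag{A.2}$$
*where the steps $h_j\in(0,\nu_0]$ are given and $\sum h_j=\infty$.*

*(i) Each sequence eventually remains in one set $\mathcal N_\beta(\delta)$.*

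*(ii) Let $\beta>0$ and let $\mathcal T\subset\mathbb S^3$ be measurable. Suppose that each point of $\mathcal T$ starts a sequence that never leaves $\mathcal N_\beta(\delta)$, and that any two of these sequences satisfy*
$$|f_j-f_j'|\le\nu_0\max_{i\le j}|q_i-q_i'|. \tag{A.3}$$
*Then $\mathcal T$ is a null set.*

*Proof.* (i) We have
$$U(q_{j+1})-U(q_j)\le h_j\big(-2(Bq_j)^\top\Gamma(q_j)Bq_j+C\nu_0\big),$$
and the quadratic term vanishes only at eigenvectors of $B$. Take $\delta_1<\delta/4$. For $\nu_0$ small, steps are shorter than $\delta_1$, and $U$ decreases by at least $c(\delta_1)h_j$ outside $\bigcup_\beta\mathcal N_\beta(\delta_1)$. This union is therefore visited infinitely often.

Steps have length $O(h_j)$. So a crossing from $\mathcal N_\beta(\delta/2)$ to the complement of $\mathcal N_\beta(\delta)$ lowers $U$ by some $c_\delta>0$ independent of $\delta_1$. Choose $\delta_1$ so that the oscillation of $U$ on each $\mathcal N_\beta(2\delta_1)$ is less than $c_\delta$ and less than half of every eigenvalue gap.

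After a visit to $\mathcal N_\beta(\delta_1)$, the next visit then has the same or a lower eigenvalue. If it has the same one, the sequence has not left $\mathcal N_\beta(\delta)$ in between. There are finitely many eigenvalues, so (i) follows.

(ii) Put $B_\beta=\beta I-B$, $\xi_j=q_j-q_j'$ and $\bar\xi_j=\max_{i\le j}|\xi_i|$. We have $-\Gamma(q)Bq=\Gamma(q)B_\beta q$, and $B_\beta q=O(\delta)$ on $\mathcal N_\beta(\delta)$. Hence
$$\xi_{j+1}=\xi_j+h_j\Gamma(q_j)B_\beta\xi_j+h_jO\big((\delta+\nu_0)\bar\xi_j\big).$$
Let $\phi_0(\xi)=\xi^\top B_\beta\xi$ and $\phi(\xi)=\phi_0(\xi)-\eta|\xi|^2$. Let $\beta_1$ be the least positive eigenvalue of $B_\beta$. On the cone $\phi\ge0$,
$$\eta|\xi|^2\le\phi_0(\xi)\le|B_\beta\xi|^2/\beta_1 .$$
We can therefore fix $\eta\in(0,\beta/2)$ so that $\eta|\xi^\top\Gamma B_\beta\xi|\le\frac{\gamma_1}2|B_\beta\xi|^2$ on the cone. By (A.1), if $\xi_j$ is in the cone, both $\phi$ and $\phi_0$ increase in one step by at least
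$$h_j\big(\gamma_1\eta\beta_1|\xi_j|^2-C(\delta+\nu_0)\bar\xi_j^2\big). \tag{A.4}$$

Suppose that $\xi_0\ne0$ is in the cone. As long as the sequence has stayed in the cone with $\phi_0$ nondecreasing, $\bar\xi_j^2\le\phi_0(\xi_j)/\eta\le C|\xi_j|^2$. For small $\delta$ and $\nu_0$, (A.4) is then at least $ch_j\phi_0(\xi_j)$. By induction this holds for all $j$. Thus $\phi_0(\xi_j)\to\infty$, contradicting $|\xi_j|\le2$.

So no chord between distinct points of $\mathcal T$ lies in the cone. The set $\mathcal N_\beta(\delta)$ is covered by the meridian arcs $t\mapsto(\sin t,n\cos t)$, with $n\in\mathbb S^2$ and $|t|\le\arcsin\delta$. Their chords make an angle $O(\delta)$ with $\mathbf 1$, and $\phi(\mathbf 1)>\beta/2$. Each arc therefore meets $\mathcal T$ at most once, and Fubini's theorem gives (ii). ∎

### B. Proof of Theorem 1

#### B.1 The filter in the coordinates (6)

Put
$$F(t)=\begin{bmatrix}I&0\\tI&I\end{bmatrix},\qquad F_n=F(\Delta_n),\qquad g_n=(\Delta_ng,\tfrac12\Delta_n^2g),$$
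$$Q_n=\int_0^{\Delta_n}F(t)\operatorname{diag}(\sigma_a^2I,\sigma_p^2I)F(t)^\top dt\succeq cI .$$
Let $L^\circ=F_nL+g_n^\times$ and $W(t)=[-L^\circ\ \ I]\,e^{A(t_n-t)}G_t$. Let $Y_1$ and $Y_2$ be the integrals of $W$ and $WW^\top$ over $[t_{n-1},t_n]$. The matrix $W$ is polynomial in $(\tilde R,x,L)$ with bounded coefficients, and $|W|\le C(1+|x|+|L|)$.

Write the linearized error as $(\theta,\xi_x)$. In the coordinates $(\theta,\xi_x-L^\circ\theta)$, the propagated covariance has blocks $\Sigma+\varepsilon^2\Delta_nI$, $\varepsilon^2Y_1$ and $F_nDF_n^\top+Q_n+\varepsilon^2Y_2$. Propagation is therefore
$$\begin{aligned}
x^-&=F_nx+(I-\tilde R)g_n,\qquad \Sigma^-=\Sigma+\varepsilon^2\Delta_nI,\\
L^-&=F_nL+g_n^\times+\varepsilon^2Y_1(\Sigma^-)^{-1},\\
D^-&=F_nDF_n^\top+Q_n+\varepsilon^2Y_2-\varepsilon^4Y_1(\Sigma^-)^{-1}Y_1^\top .
\end{aligned} \tag{B.1}$$
Since $Y_1Y_1^\top\preceq\Delta_nY_2$, we always have $D^-\succeq Q_n$.

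For the update, put
$$s_n=\sum_i\frac1{r_{i,n}},\qquad \mu_n=\frac1{s_n}\sum_i\frac{p_i}{r_{i,n}},\qquad M_n^0=\sum_i\frac{(p_i-\mu_n)(p_i-\mu_n)^\top}{r_{i,n}},$$
$$z=\Pi x^--(I-\tilde R)\mu_n,\quad N=\Pi L^--\mu_n^\times,\quad Z=\Pi D^-\Pi^\top+s_n^{-1}I,\quad K=D^-\Pi^\top Z^{-1}.$$
Let $J=\Sigma^{-1}$ and $\xi'=\xi_x-L^-\theta$. After centering the landmarks, the correction (4) is the minimizer of
$$\theta^\top(J^-+S_{M_n^0})\theta-2\theta^\top\psi_{M_n^0}(\tilde R)+\xi'^\top(D^-)^{-1}\xi'+s_n|N\theta+\Pi\xi'-z|^2 .$$
The quadratic part of this function is the form $(P^+)^{-1}$. Completing the square in $\xi'$ gives
$$\begin{aligned}
D^+&=(I-K\Pi)D^-,\qquad L^+=L^--KN,\\
J^+&=J^-+S_n,\qquad S_n:=S_{M_n^0}+N^\top Z^{-1}N,\\
\alpha&=\Sigma^+\big(\psi_{M_n^0}(\tilde R)+N^\top Z^{-1}z\big),\qquad u=L^+\alpha+Kz .
\end{aligned} \tag{B.2}$$

#### B.2 The frozen recursion

Deleting the $\varepsilon$ terms in (B.1) and setting $\alpha=0$ gives a recursion for $(x,L,D)$ with $\tilde R$ constant. We call it the *frozen recursion*.

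Its $D$ component is the Riccati recursion of a uniformly observable and controllable double integrator. We use the classical stability theorem for this recursion (Deyst and Price, 1968; Jazwinski, 1970, Chapter 7). It states the following, uniformly in the starting time and in $D$ in a compact set of positive definite matrices. The iterates stay in such a compact set, and a product of $k$ consecutive matrices $(I-K\Pi)F_n$ has norm at most $C\rho_1^k$ with $\rho_1<1$.

The frozen recursion thus has bounded solutions of the form
$$D=d_n\otimes I,\qquad L=m_n^\times,\qquad x=(I-\tilde R)m_n,$$
where $d_n$ is $2\times2$ and the gain $\bar K_n$ has scalar blocks. The vectors $m_n$ obey
$$m_n^-=F_nm_{n-1}+g_n,\qquad m_n=m_n^--\bar K_n\varrho_n,\qquad \varrho_n=\Pi m_n^--\mu_n .$$
For such a reference solution, define
$$M_n=M_n^0+\frac{\varrho_n\varrho_n^\top}{d^-_{n,pp}+s_n^{-1}} .$$
On the reference, $N=\varrho_n^\times$ and $z=(I-\tilde R)\varrho_n$. Hence, for every $\tilde R$,
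$$S_n=S_{M_n},\qquad \psi_{M_n^0}(\tilde R)+N^\top Z^{-1}z=\psi_{M_n}(\tilde R). \tag{B.3}$$

**Lemma 6.** *The reference can be chosen so that $(t_{n+k}-t_n)^{-1}\sum_{l=n+1}^{n+k}M_l\to M_*$ as $k\to\infty$, uniformly in $n$, with $S_{M_*}\succ0$.*

*Proof.* In case (a), $\mu$ is constant. For any solution $d_n$, take $m=(d_{vv}g/\sigma_a^2,\ \mu+d_{pv}g/\sigma_a^2)$. This solves the recursion because
$$d_{vv}^-=d_{vv}+\sigma_a^2\Delta_n,\qquad d_{pv}^-=d_{pv}+\Delta_nd_{vv}+\tfrac12\sigma_a^2\Delta_n^2,$$
and because the update acts on $m-(0,\mu)$ as it acts on the first column of $d$. It follows that
$$M_n-M_n^0=(d_{vv}^--d_{vv}^+)\,gg^\top/\sigma_a^4 .$$
Over a time interval of length $\tau$, the decrements $d_{vv}^--d_{vv}^+$ sum to $\sigma_a^2\tau+O(1)$. This gives the matrix $M_*$ of Remark 2. Its rank is at least two by Assumption 2, so $S_{M_*}\succ0$.

In case (b), take the periodic reference, which exists by exponential stability. Then $M_*$ is the mean over one period. Suppose that $\theta\neq0$ and $S_{M_*}\theta=0$. Then $\varrho_n\times\theta=0$ and $(p_i-\mu_n)\times\theta=0$ for all $n$ and all $i\in\mathcal I_n$.

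Thus $m^\times\theta$ does not jump at updates. It is a bounded motion with constant acceleration $g\times\theta$. So $g\times\theta=0$ and $m_p\times\theta$ is constant. This constant equals $p_i\times\theta$ for every observed landmark, contradicting Assumption 2. ∎

Define the deviations from the reference by
$$w=(\tilde x,\tilde L,\tilde D)=\big(x-(I-\tilde R)m,\ L-m^\times,\ D-d\otimes I\big).$$
In the frozen recursion, with $\Psi=(I-K\Pi)F_n$,
$$\begin{aligned}
\tilde x^+&=\Psi\tilde x-(K-\bar K)(I-\tilde R)\varrho_n,\\
\tilde L^+&=\Psi\tilde L-(K-\bar K)\varrho_n^\times,\\
\tilde D^+&=\Psi\tilde DF_n^\top(I-\bar K\Pi)^\top .
\end{aligned}$$
Since $|K-\bar K|\le C|\tilde D|$, $k$ frozen steps multiply both $|(\tilde L,\tilde D)|$ and $|w|$ by at most $Ck\rho_1^k$.

#### B.3 Choice of constants

Put $S_*=S_{M_*}$ and $\Lambda_*=S_*^{1/2}$. The constants are chosen in the following order.

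1. Take $\delta$ and $\nu_0$ from Lemma 5 with $M=M_*$ and $\Gamma_0=\Lambda_*^{-1}$, and then a much smaller $\nu$. These three numbers are small in terms of $M_*$ only.
2. Let $\mathcal K$ be the set where $|(\tilde L,\tilde D)|\le b_1$ and $D\succeq I/b_1$. Choose $b_1$ so that $\mathcal K$ contains the initial data and $D^-\succeq Q_n$ implies $D^+\succeq I/b_1$.
3. Frozen solutions from $\mathcal K$ are uniformly bounded. Within distance one of them, $|S_n|\le C_S$. Choose $b_2\ge b$ with $b_2^2T_m\ge2C_S$.
4. Group the steps into blocks of $k$. Let $\tau_j$ be the duration of block $j$, and let $\bar M_j=\tau_j^{-1}\sum M_n$ over that block. Choose $k$ so that $|\bar M_j-M_*|\le\nu$, and so that a frozen block from $\mathcal K$ shrinks $|(\tilde L,\tilde D)|$ and $|w|$ by a factor of at least four.

From now on $j$ counts blocks. Constants may depend on these choices, but not on $\varepsilon$, $c_0$ or the initial data. If $\Omega_\varepsilon$ is nonempty, then $\varepsilon\le c_0$.

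#### B.4 Bounds for all solutions

Put $\vartheta=(|\Sigma|+\varepsilon)(1+|x|)$. Suppose that a block starts with $(L,D)\in\mathcal K$, $J\preceq(b_2/\varepsilon)I$ and $\vartheta\le\vartheta_0$, where $\vartheta_0$ is a small constant. Induction over its $k$ steps, using (B.1) and (B.2), gives the following.

- The quantities $|\Sigma|+\varepsilon$ and $1+|x|$ grow by bounded factors.
- The $\varepsilon$ terms in $L^-$ and $D^-$ are $O(\vartheta)$, and so are $\alpha$, $E-I$ and $V-I$.
- The pair $(L,D)$ stays within $O(\vartheta)$ of the frozen solution, and $x$ stays within $O(\vartheta(1+|x|))$ of it.
- The bound on $J$ persists, because $\dfrac{b_2/\varepsilon}{1+\varepsilon\Delta_nb_2}+C_S\le\dfrac{b_2}{\varepsilon}$.

Since $|x|\le|w|+C$, we obtain
$$|(\tilde L,\tilde D)_{j+1}|\le\tfrac14|(\tilde L,\tilde D)_j|+C\vartheta_j,\qquad |w_{j+1}|\le\tfrac12|w_j|+C\vartheta_j. \tag{B.4}$$
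In particular, the next block also starts in $\mathcal K$.

After a fixed number $j_1$ of blocks, (B.3) and (B.4) give $\sum S_n\succeq\frac12\tau_jS_*$ on each block. Also $J^-\succeq(1-\varepsilon b_2\Delta_n)J$. Hence, for $j\ge j_1$,
$$J_{j+1}\succeq(1-\varepsilon b_2\tau_j)\big(J_j+\tfrac12\tau_jS_*\big).$$
The least eigenvalue of $J_j$ therefore stays above the smaller of $c/\varepsilon$ and its value at $j_1$. It eventually exceeds $c/(2\varepsilon)$. Before $j_1$, the matrix $\Sigma$ grows by at most $C\varepsilon^2$.

Thus $|\Sigma_j|\le C(|\Sigma_0|+\varepsilon)$, and (B.4) gives $\vartheta_j\le Cc_0$. Choose $c_0$ so that $Cc_0\le\vartheta_0$. All these estimates then hold for every $j$, and (B.4) proves (i).

Eventually $|\Sigma_j|\le C\varepsilon$ and $|x_j|\le C$, so $\vartheta_j\le C\varepsilon$. With $\Lambda=\varepsilon J$, every solution eventually satisfies
$$cI\preceq\Lambda_j\preceq b_2I,\qquad |w_j|\le C_1\varepsilon. \tag{B.5}$$

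#### B.5 The slow dynamics

Substitute $\Sigma=\varepsilon\Lambda^{-1}$ in (B.1) and (B.2). Then
$$\Lambda^-=(\Lambda^{-1}+\varepsilon\Delta_nI)^{-1},\qquad \varepsilon^2(\Sigma^-)^{-1}=\varepsilon\Lambda^-,\qquad \Lambda^+=\Lambda^-+\varepsilon S_n .$$
So the block map is smooth in $(\varepsilon,q,\Lambda,w)$, including at $\varepsilon=0$. On the region (B.5), its derivatives are bounded uniformly in $j$. With $h_j=\varepsilon\tau_j$, identity (B.3) gives
$$\begin{aligned}
q_{j+1}&=q_j-\tfrac12h_j\Xi(q_j)\Lambda_j^{-1}\psi_{\bar M_j}(q_j)+\varepsilon\mathcal R_1,\\
\Lambda_{j+1}&=\Lambda_j+h_j(S_{\bar M_j}-\Lambda_j^2)+\varepsilon\mathcal R_2,\\
w_{j+1}&=\mathcal F_j(q_j,w_j)+\varepsilon\mathcal R_3 .
\end{aligned} \tag{B.6}$$
Here $\mathcal F_j$ is the frozen block map, so $\mathcal F_j(q,0)=0$ and $|\partial_w\mathcal F_j(q,0)|\le\frac14$. The remainders are uniformly smooth, and $\mathcal R_1,\mathcal R_2$ vanish when both $\varepsilon=0$ and $w=0$. On (B.5), these two remainders and their derivatives in $(q,\Lambda)$ are therefore $O(\varepsilon)$.

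For positive definite $\Lambda,\Lambda'$ and $X=\Lambda-\Lambda'$, we have $\Lambda^2-\Lambda'^2=\Lambda X+X\Lambda'$. For small $h$, the map $X\mapsto X-h(\Lambda X+X\Lambda')$ contracts the Frobenius norm by the factor $1-h\lambda_{\min}(\Lambda')$. We use this norm for differences of $\Lambda$.

Taking $\Lambda'=\Lambda_*$ shows that every solution eventually remains in
$$\mathcal G=\{|\Lambda-\Lambda_*|\le C_0\nu,\ |w|\le C_1\varepsilon\},$$
where $C_0$ depends only on $M_*$.

On $\mathcal G$, the first line of (B.6) has the form (A.2), with $f_j=f_j(q,\Lambda,w)$. By the choice of $\nu$, for small $\varepsilon$,
$$|f_j|\le\nu_0,\qquad |f_j-f_j'|\le\tfrac12\nu_0|q-q'|+C\big(|\Lambda-\Lambda'|+|w-w'|\big). \tag{B.7}$$
By Lemma 5(i), $q_j$ eventually remains in one set $\mathcal N_\beta(\delta)$.

For two states in $\mathcal G$, (B.6) also gives
$$\begin{aligned}
|w_{j+1}-w'_{j+1}|&\le\tfrac12|w_j-w_j'|+C\varepsilon\big(|q_j-q_j'|+|\Lambda_j-\Lambda_j'|\big),\\
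|\Lambda_{j+1}-\Lambda'_{j+1}|&\le(1-c\varepsilon)|\Lambda_j-\Lambda_j'|+C\varepsilon|w_j-w_j'|+C\varepsilon^2|q_j-q_j'| .
\end{aligned} \tag{B.8}$$

#### B.6 The case $\beta>0$ has measure zero

Fix $j_0$ and $\beta>0$. Consider the closed set of states at block $j_0$ whose solutions remain in $\mathcal G$ with $q_j\in\mathcal N_\beta(\delta)$. Take two such states with the same $(\Lambda,w)$. Induction in (B.8) gives
$$|w_j-w_j'|+|\Lambda_j-\Lambda_j'|\le C\varepsilon\max_{j_0\le i\le j}|q_i-q_i'| .$$
Together with (B.7), this is (A.3). By Lemma 5(ii), every slice with $(\Lambda,w)$ fixed is null. By Fubini's theorem the whole set is null, because $(q,\Lambda,w)$ are smooth local coordinates for $(\tilde R,x,P)$.

It remains to pull this set back to time zero. Each filter step is a real analytic map of the connected manifold of triples $(\tilde R,x,P)$. Zero error is preserved for every $P$, so the Jacobian at zero error is block triangular. Its diagonal blocks are $T_n=P^+(P^-)^{-1}e^{A\Delta_n}$ and $X\mapsto T_nXT_n^\top$, and both are invertible.

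The Jacobian determinant is thus nonzero almost everywhere, so preimages of null sets are null. A countable union over $j_0$ and $\beta$ shows that $\beta=0$ for almost every point of $\Omega_\varepsilon$.

If $\kappa=0$, the covariance does not depend on the error. The same argument then applies with $P(0)$ fixed.

#### B.7 The case $\beta=0$

Up to sign, $q_j$ eventually stays near $\mathbf 1$. There $U=U_{M_*}$ is comparable to both $|q-\mathbf 1|^2$ and $(Bq)^\top\Gamma(q)Bq$. Apply (B.7) and (B.8) to the current state and to the state with the same covariance and zero error. This gives
$$|f_j|\le\nu_0|q_j-\mathbf 1|+C|\tilde x_j|,\qquad |\tilde x_{j+1}|\le\tfrac12|\tilde x_j|+C\varepsilon\sqrt{U_j}.$$
Since $\nu_0$ is small in terms of $M_*$,
$$U_{j+1}\le(1-ch_j)U_j+C\varepsilon\sqrt{U_j}\,|\tilde x_j|+C\varepsilon^2|\tilde x_j|^2 .$$
The cross term is at most $\frac14|\tilde x_j|^2+C\varepsilon^2U_j$. For small $\varepsilon$, the sum $U+|\tilde x|^2$ therefore contracts by the factor $1-\frac12ch_j$ in each block. Within a block the error grows by at most a constant factor. This proves (ii). ∎

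### C. Proof of Theorem 2

Define $s,\mu,M^0,N,z$ as in B.1. Put
$$K=sD\Pi^\top,\qquad A_0=\begin{bmatrix}0&0\\I&0\end{bmatrix},\qquad g_0=(g,0),\qquad Q_0=\operatorname{diag}(\sigma_a^2I,\sigma_p^2I).$$
Substituting (6) into (7) gives $\alpha=\Sigma(\psi_{M^0}+sN^\top z)$, $u=L\alpha+Kz$, and
$$\begin{aligned}
\dot J&=-\lambda J-\varepsilon^2J^2+S_{M^0}+sN^\top N,\\
\dot L&=A_0L+g_0^\times-KN-\varepsilon^2LJ,\\
\dot D&=A_0D+DA_0^\top+\lambda D+Q_0-sD\Pi^\top\Pi D+\varepsilon^2LL^\top .
\end{aligned} \tag{C.1}$$

Let $d\otimes I$ be the positive definite equilibrium of the last equation at $\varepsilon=0$. Its gain $\bar K$ has scalar blocks $k_v,k_p>0$, and $A_0-\bar K\Pi$ is Hurwitz. Let $m$ solve $A_0m+g_0=\bar K\varrho$ with $\varrho=\Pi m-\mu$. Then $\varrho=g/k_v$. The matrix $M_*=M^0+s\varrho\varrho^\top$ satisfies $S_*:=S_{M_*}\succ0$ by Assumption 2. Define $\tilde x,\tilde L,\tilde D$ as before.

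*The covariance.* In case (a), system (C.1) is a cascade. From any initial value we get $D\to d\otimes I$, then $L\to m^\times$, and then $\Sigma\to\lambda\Gamma_0$ with $\Gamma_0=S_*^{-1}$.

In case (b), write the equilibrium equations in the variables $(\Lambda=\varepsilon J,L,D)$. At $\varepsilon=0$ they are solved by $(S_*^{1/2},m^\times,d\otimes I)$. Their Jacobian there is block triangular with Hurwitz diagonal blocks. The implicit function theorem gives an equilibrium at distance $O(\varepsilon)$.

The Riccati equation (7) is observable and controllable. So this is its only positive definite equilibrium, and it attracts every $P(0)\succ0$ (Kailath et al., 2000). In this case put $\Gamma_0=S_*^{-1/2}$.

Given any $\nu>0$, we therefore have for all large $t$
$$|\tilde L|+|\tilde D|+|\Sigma/(\lambda+\varepsilon)-\Gamma_0|\le\nu, \tag{C.2}$$
provided that $\varepsilon_0$ is small in case (b). The constants below do not depend on $\nu$ or $\varepsilon$.

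*The translation error.* We have $\dot{\tilde R}=-\alpha^\times\tilde R$ and $\dot x=A_0x+(I-\tilde R)g_0-\alpha^\times x-u$. Using $z=\Pi\tilde x+(I-\tilde R)\varrho$ and the equation for $m$, we obtain the exact identity
$$\dot{\tilde x}=(A_0-\bar K\Pi)\tilde x-\alpha^\times\tilde x-\tilde L\alpha-(K-\bar K)z. \tag{C.3}$$
The matrix $A_0-\bar K\Pi$ has scalar blocks, so it admits a Lyapunov function $\mathcal V=\tilde x^\top(X\otimes I)\tilde x$. The term $\alpha^\times\tilde x$ does not contribute to $\dot{\mathcal V}$, however large $\alpha$ is. The other terms grow at most linearly in $\tilde x$, so all solutions exist for all time.

Once (C.2) holds, $\dot{\mathcal V}\le-c|\tilde x|^2+C\nu|\tilde x|(1+|\tilde x|)$. Every solution therefore eventually satisfies $|\tilde x|\le C\nu$.

*The attitude error.* From then on,
$$\alpha=(\lambda+\varepsilon)\big(\Gamma_0\psi_{M_*}(\tilde R)+f\big).$$
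The function $f(t,q,\tilde x)$ vanishes at zero error. Its Lipschitz constants are $C\nu$ in $q$ and $C$ in $\tilde x$.

Take two such solutions with the same $\tilde x$ at a time $t'$, and subtract their equations (C.3). The rotation term contributes $-\alpha^\times(\tilde x-\tilde x')-(\alpha-\alpha')^\times\tilde x'$. Its first part again drops out of $\dot{\mathcal V}$, and $|\tilde x'|\le C\nu$. Hence
$$|\tilde x-\tilde x'|+|f-f'|\le C\nu\sup_{[t',t]}|q-q'| .$$

Now sample the rescaled time $(\lambda+\varepsilon)t$ with a small step $h$. By Gronwall's inequality, the supremum up to the next sample is at most twice the maximum over the past samples. So (A.2) and (A.3) hold with constant $C(\nu+h)$, which is less than $\nu_0$ for small $\nu$ and $h$.

Apply Lemma 5 and Fubini's theorem at each large integer $t'$. The flow preserves null sets, so almost every solution eventually stays near $\pm\mathbf 1$. There
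$$\dot U\le(\lambda+\varepsilon)\big(-cU+C\sqrt U|\tilde x|\big),\qquad \dot{\mathcal V}\le-c|\tilde x|^2+C\nu\sqrt U|\tilde x| .$$
For a large constant $C'$ and small $\nu$, the function $U+C'(\lambda+\varepsilon)\mathcal V$ decays exponentially. ∎

### D. Proof of Theorem 3

Take $g=|g|e_3$, and choose the time unit so that $\sigma_a^2=r$. The heading coordinate enters neither the output nor the other linearized equations. The remaining $8\times8$ block of $P$ therefore solves its own observable and controllable Riccati equation, and converges exponentially. The cross covariance with the heading follows the closed-loop linear equation, so it tends to zero exponentially. The heading variance does not enter the gains.

The limiting filter has one vertical and two horizontal channels. Their characteristic polynomials are the Hurwitz spectral factors of $\omega^4+1$ and $\omega^6+\omega^2+\zeta^2$, namely
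$$\chi_z(s)=s^2+\sqrt2s+1,\qquad \chi_h(s)=s^3+\sqrt2\varsigma s^2+\varsigma^2s+\zeta .$$
Here $\varsigma>1$ is defined by $\zeta=(\varsigma^4-1)/(2\sqrt2\varsigma)$. The hypothesis is equivalent to $\varsigma<2$. For $\mathcal Z=\chi_h/\chi_z$, direct expansion gives
$$|\chi_z(i\omega)|^2\,\frac{\operatorname{Im}\mathcal Z(i\omega)}{\omega}=\Big(\omega^2-\frac{(\varsigma-1)^2}{2}\Big)^2+\frac{(2-\varsigma)(\varsigma^2+1)^2}{4\varsigma}>0. \tag{D.1}$$

Put $\gamma=\tilde R^\top e_3$, $(\bar v,\bar p)=(\zeta/|g|)\tilde R^\top x$ and $\upsilon=-(I-\gamma\gamma^\top)\bar p$. With the limiting gains, the nonlinear error equations are exactly
$$\dot\gamma=\upsilon,\qquad \dot{\bar v}=\zeta(\gamma-e_3)-\bar p+(\varsigma^2-1)\upsilon,\qquad \dot{\bar p}=\bar v-\sqrt2\bar p+\sqrt2(\varsigma-1)\upsilon .$$

The variable $\xi=(\bar v-\sqrt2\zeta(\gamma-e_3),\ \bar p-\zeta(\gamma-e_3))$ obeys a Hurwitz linear system with input $\upsilon$. The transfer function from $\upsilon$ to $\upsilon+\xi_p$ is $(\mathcal Z(s)-\zeta)/s$. By (D.1), its real part is positive on the imaginary axis, including at zero and infinity. The strict Kalman–Yakubovich–Popov lemma (Rantzer, 1996) then gives $X\succ0$ with
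$$\tfrac d{dt}\,\xi^\top X\xi\le\upsilon^\top(\upsilon+\xi_p)-c(|\xi|^2+|\upsilon|^2).$$
Since $\upsilon^\top(\upsilon+\bar p)=0$ and $\upsilon^\top\gamma=0$, the first term on the right equals $\zeta\dot\gamma_3$.

Put $\mathcal W=\xi^\top X\xi+\zeta(1-\gamma_3)$. The actual gains add terms $O(e^{-ct}|\bar p|)$ to the error equations, so
$$\dot{\mathcal W}\le-c(|\xi|^2+|\upsilon|^2)+Ce^{-ct}(1+\mathcal W).$$
Solutions are bounded, and Barbalat's lemma gives $\xi\to0$ and $\upsilon\to0$. Hence $\gamma\to\pm e_3$. The limit $e_3$ is the assertion of the theorem.

At $\gamma=-e_3$, the vertical modes are the roots of $\chi_z$, and the horizontal modes solve $\mathcal Z(s)=2\zeta$. There is no imaginary solution, by (D.1) and $\mathcal Z(0)=\zeta$. There is a positive solution, because $\mathcal Z(+\infty)=+\infty$. This equilibrium is thus hyperbolic and unstable. A solution that tends to it does so exponentially. Then $\alpha$ is integrable, and $\tilde R$ converges to one point of a circle of equilibria.

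Apply the center-stable manifold theorem at these points, to the autonomous system formed by the error and $P$ without its heading variance. Every solution that stays near such a point lies in a local $C^1$ manifold transverse to the unstable directions. These directions are tangent to the slices with $P$ fixed. So the manifold meets each slice in a null set. A countable cover of the circle, pulled back from integer times, completes the proof. ∎

### E. Proof of Proposition 4

(a) The linearized model and its stationary covariance split into the channels $(\theta_2,v_1,p_1)$, $(\theta_1,v_2,p_2)$, $\theta_3$ and $(v_3,p_3)$, where subscripts denote coordinates. For the error $\tilde R=I$, $x=(0,\ell e_1)$, the vector $\alpha$ is therefore parallel to $e_2$, and both halves of $u$ are parallel to $e_1$.

The stationary covariance is the limit along a zero-error solution, so it satisfies (B.5) with the stationary reference. For that reference, $\varrho=d_{pv}^-g/\sigma_a^2\ne0$. By (B.2), $|\alpha|=k_\theta\ell$ with $c\varepsilon\le k_\theta\le C\varepsilon$.

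Choose $\ell=2\pi/k_\theta$. Then $E=I$ and $V=e_2e_2^\top$, so $Vu=0$. Neither the update nor the propagation changes the error.

(b) Let $R_\pi=\operatorname{diag}(-1,-1,1)$. Write $\tilde R=e^{\theta^\times}R_\pi$ and $\xi=(\theta,x)$. Using $R_\pi p_i=-p_i$, we find
$$\hat RN_i^{-1}\hat R^\top z_i=-\frac2{r_\parallel}(p_i+\theta\times p_i)+N_i^{-1}H_i\xi+O(|\xi|^2).$$
After multiplying by $H_i^\top$ and summing, the constant term vanishes. Also $R_\pi g=g$. So $(R_\pi,0)$ is a constant error for every $P(0)$. Along it, $P$ follows a time-invariant observable and controllable Riccati recursion, and converges to an exponentially stable fixed point.

Factor $\sum_iH_i^\top N_i^{-1}H_i=H^\top H$, where $H$ stacks two blocks:
$$H_\theta\xi=\big(\operatorname{diag}(2,2,4)/r\big)^{1/2}\theta,\qquad H_p\xi=\Big(\sum_iN_i^{-1}\Big)^{1/2}\tilde p .$$
The linearized update is
$$\xi^+=\xi-P^+H^\top(H\xi-n),\qquad n=(\iota H_\theta\xi,\,0),\qquad \iota=2r/r_\parallel\le\tfrac13 .$$
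Completing the square gives
$$\xi^{+\top}(P^+)^{-1}\xi^+=\xi^\top(P^-)^{-1}\xi+|n|^2-(H\xi-n)^\top(I+HP^-H^\top)^{-1}(H\xi-n).$$

Since $H_\theta P^+H_\theta^\top\preceq I$, we have $H_\theta P^-H_\theta^\top\preceq(1+4\varepsilon^2T/r)I\preceq3I$. The last quadratic form is therefore at least $\frac14(1-\iota)^2|H_\theta\xi|^2$, which is at least $|n|^2$.

So the update does not increase $\xi^\top P^{-1}\xi$. The linearized propagation is $e^{AT}$, and it strictly decreases this form because the integrated process noise is positive definite.

The Jacobian of the full map at the fixed point is block triangular, and both diagonal blocks are Schur stable. Its basin of attraction is therefore open. It contains $(R_\pi,0,P(0))$ for every $P(0)\succ0$. ∎
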